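\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\fdim}{dim_F}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}

\title[Sets avoiding long approximate progressions]{The sharp exponent for the dimension of sets that avoid long approximate arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11B25, 28A80}
\keywords{arithmetic progressions, Hausdorff dimension, hitting sets}

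\begin{document}

\begin{abstract}
Let $d(k,\e)$ be the largest Hausdorff dimension of a subset of the line that contains no $\e$-approximate arithmetic progression of length $k$. Fraser, Shmerkin and Yavicoli proved that $1-d(k,\e)\ge c/(k|\log\e|)$. We show that the exponent here is sharp: $1-d(k,\e)=(k|\log \e|)^{-1+o(1)}$ as $k\to\infty$, uniformly in $\e\in(0,1/10)$. The main step is the construction of subsets of $\{1,\dots,N\}$ of density $1-k^{-1+o(1)}$ with no progression of length $k$, for $N$ up to $\exp(k^{o(\log k)})$. For each large fixed $k$ we also improve the constant in the Rankin--O'Bryant bound by a power of $k$. The dimension bounds hold for Fourier dimension as well.
\end{abstract}

\maketitle

\section{Introduction}

How large can a set be if it contains no long arithmetic progression? Call a set $\{a+j\lambda:0\le j<k\}$ with $\lambda>0$ a $k$-AP of gap $\lambda$, and let $r_k(N)$ be the largest size of a subset of $[N]=\{1,\dots,N\}$ that contains no $k$-AP. Szemer\'edi \cite{Sz} proved that $r_k(N)=o(N)$ for fixed $k$; see \cite{KM,Rag,LSS,OAI1} for recent quantitative work. Two classical constructions bound $r_k(N)$ from below.
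\begin{itemize}
\item A digit construction of Erd\H{o}s and Tur\'an (see \cite[Section 2]{FH}) gives $1-r_k(N)/N\le C\log N/(k\log k)$. It produces sets of density close to $1$ as long as $N\le k^{ck}$.
\item For fixed $k$ and $N\to\infty$, Rankin's extension \cite{Ran} of Behrend's construction \cite{Beh}, refined by O'Bryant \cite{OB}, gives
\begin{equation}\label{eq:rankin}
\log\frac{N}{r_k(N)}\le (c_k+o(1))(\log N)^{1/\ell},\qquad \ell:=\lceil\log_2k\rceil,
\end{equation}
where $c_k=\ell\, 2^{(\ell-1)/2}(\log 2)^{1-1/\ell}$ has order $k^{1/2}\log k$. For $k=3$ the constant was lowered in \cite{EHPS}; see also \cite{ER}.
\end{itemize}
Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line, and $\log$ is the natural logarithm.

On the real line, Fraser, Saito and Yu \cite{FSaY} posed a scale-invariant version of the problem. A set $E\subset\R$ is said to \emph{$\e$-avoid $k$-APs} if every $k$-AP, of gap $\lambda$ say, has a point at distance at least $\e\lambda$ from $E$. Put
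\[
d(k,\e)=\sup\{\hdim E: E \text{ is bounded and $\e$-avoids $k$-APs}\}.
\]
We state all estimates in terms of the codimension $1-d(k,\e)$. Fraser, Shmerkin and Yavicoli \cite[Theorem 1.1(c)]{FShY} showed that, for $k\ge3$ and $\e\in(0,1/10)$,
\begin{equation}\label{eq:lower}
1-d(k,\e)\ge \frac{c}{k|\log\e|}.
\end{equation}
In the other direction, a Cantor set from \cite{FSaY} gives
\begin{equation}\label{eq:cantor}
1-d(k,\e)\le C/k,
\end{equation}
while \cite[Theorem 1.1(a)]{FShY} says that, for $\e\in(0,1/12)$,
\begin{equation}\label{eq:old}
1-d(k,\e)\le\frac{\log (N/r_k(N))+\log 12}{\log(12N)},\qquad N=\Big\lfloor\frac1{12\e}\Big\rfloor .
\end{equation}
For fixed $k$ and $\e\to0$, the bound \eqref{eq:old} is sharp up to a factor $2+o(1)$ by \cite[Theorem 1.1(b)]{FShY}. Similar bounds in terms of $r_k$ were found independently by Saito \cite{Sai}.

Thus \eqref{eq:cantor} accounts for the factor $k$ in \eqref{eq:lower}, and \eqref{eq:old} can at best account for the factor $|\log\e|$. Our main result shows that both can be achieved at once.

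\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $k_0$ such that the following hold.
\begin{enumerate}
\item[\rm(a)] For all $k\ge3$ and $\e\in(0,1/10)$,
\[
1-d(k,\e)\le \big(k|\log\e|\big)^{-1+C(\log k)^{-1/4}}.
\]
Hence, by \eqref{eq:lower}, $1-d(k,\e)=(k|\log\e|)^{-1+o(1)}$ as $k\to\infty$, uniformly in $\e\in(0,1/10)$.
\item[\rm(b)] For fixed $k\ge k_0$ and $\e\to0$,
\[
1-d(k,\e)\le \big(k^{0.496}+o(1)\big)\,|\log\e|^{-1+1/\ell}.
\]
\end{enumerate}
\end{theorem}

Let us compare this with what was known.
\begin{enumerate}
\item Suppose that $|\log\e|=k^\alpha$ with $\alpha>0$ fixed. Then (a) gives $1-d(k,\e)=k^{-1-\alpha+o(1)}$. The bounds \eqref{eq:cantor} and \eqref{eq:old} give nothing smaller than $ck^{-\max(1,\alpha)}$, whatever the true value of $r_k(N)$ may be.
\item Inserting \eqref{eq:rankin} in \eqref{eq:old} gives (b) with a constant of order $k^{1/2}\log k$. We have not tried to optimize the exponent $0.496$.
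\item We gain nothing for small $k$, such as $k=3$. Nor do we gain when $\e$ is fixed and $k\to\infty$, where \eqref{eq:lower} and \eqref{eq:cantor} already have the same order.
\item Both parts remain true for Fourier dimension. This follows from a theorem of Ekstr\"om, which also answers the second open question of \cite{FShY} for all but countably many $\e\in(0,1/2)$; see Proposition \ref{prop:fourier}.
\end{enumerate}

Theorem \ref{thm:main} rests on new bounds in the integers. Write
\[
h_k(N)=1-r_k(N)/N
\]
for the least density of a subset of $[N]$ that meets every $k$-AP in $[N]$. We allow $k=1,2$ here; thus $h_1(N)=1$.

\begin{theorem}\label{thm:integers}
Let $N\ge3$.
\begin{enumerate}
\item[\rm(a)] For all $k\ge3$,
\[
h_k(N)\le\frac1k\exp\Big(C\sqrt{\log k\,\big(\log\log k+\sqrt{\log\log N}\big)}\Big).
\]
\item[\rm(b)] For all $k\ge k_0$,
\[
\log (N/r_k(N))\le k^{0.496}(\log N)^{1/\ell}+4k.
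\]
\end{enumerate}
\end{theorem}

Trivially $h_k(N)\ge1/(2k)$ when $N\ge k$. So (a) shows that $h_k(N)=k^{-1+o(1)}$ throughout the range $k\le N\le\exp(k^{o(\log k)})$. For large $k$ it also gives sets of density $1-k^{-1/2}$ without $k$-APs for $N$ up to $\exp(k^{c\log k})$. For comparison, Fox and Hunter \cite[Section 1]{FH} recently remarked that they knew no construction of density $1/2$ in an interval of length $2^{(1+c)k\log k}$, and the two-colourings of \cite{OAI2} reach length $k^{ck}$.

The skeleton of the construction is due to Behrend and Rankin: expand in digits, add up their squares, and repeat. Random shifts are used as in \cite{GW,OB}. In those works, preventing carries costs at least a constant factor of density for each digit. We reduce this cost in two steps. Carries with small period are removed by dilating by a highly divisible integer. For linear sequences and periods up to about $\log k$, this device appears in \cite[Section 2.2]{FH}, and to our knowledge a related dilation is combined with Behrend-type quadratic forms in \cite{OAI2}. A doubling argument lets us apply it to polynomial sequences and to much larger periods. Carries with large period $q$ are not prevented at all. Instead we observe that they force a subprogression of length about $k/q$ into a prescribed set of density about $1/q$, and inside that set we use a hitting set for the shorter progressions. This induction on $k$ produces the sharp exponent.

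\section{Sets avoiding approximate progressions and hitting sets}

The term $\log 12$ makes \eqref{eq:old} too weak for Theorem \ref{thm:main}(a), so we first need a more efficient passage from $\Z$ to $\R$. We use the following consequence of Furstenberg's theorem on galleries \cite[Theorem 5.1]{Fur}, established in \cite[Section 2]{FShY}.

\begin{theorem}\label{thm:gallery}
Let $\mathcal N_g$ be the largest number of half-open dyadic intervals of length $2^{-g}$ met by a closed subset of $[0,1]$ that $\e$-avoids $k$-APs. Then $d(k,\e)=\limsup_{g\to\infty}g^{-1}\log_2\mathcal N_g$.
\end{theorem}

For a periodic Borel set $U\subset\R$, let $\dens U$ be the proportion of a period that it occupies.

\begin{lemma}\label{lem:scales}
Let $\e\le1/4$, let $N\ge4$ be an integer and let $\lambda_0>0$. Let $U$ be a periodic Borel set of density $u>0$. Suppose that every $k$-AP of gap $\lambda\in[\lambda_0,N\lambda_0]$ has a point at distance at least $\e\lambda$ from $U$. Then $d(k,\e)\ge1+\log u/\log N$.
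\end{lemma}

\begin{proof}
Rescale so that $\lambda_0=1$, and fix $s\ge1$. By averaging over independent translations, there are $t_0,\dots,t_s$ such that
\[
X=\{2,4,\dots,2N^s\}\cap\bigcap_{i=0}^sN^i(U+t_i)
\]
has at least $u^{s+1}N^s$ points. Suppose that all points of a $k$-AP of gap $\lambda$ are at distance less than $\e\lambda$ from $X$. Then two points of $X$ are at a distance between $\lambda/2$ and $3\lambda/2$, so $1\le\lambda\le4N^s$. Hence $\lambda\in[N^i,N^{i+1}]$ for some $0\le i\le s$, which contradicts $X\subset N^i(U+t_i)$.

Thus $X/(2N^s)$ is an $N^{-s}$-separated subset of $[0,1]$ that $\e$-avoids $k$-APs. It follows that $\mathcal N_g\ge u^{s+1}N^s$ for $g=\lceil s\log_2N\rceil$. Let $s\to\infty$ and apply Theorem \ref{thm:gallery}.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $k\ge3$, $\e\in(0,1/10)$ and $N=\lfloor1/\e\rfloor$. Put
\[
\delta=\frac{16}{k}\sum_{m}m\,h_m(4N),
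\]
where $m=1,2,4,\dots$ runs over the powers of two not exceeding $k$. If $\delta\le1/2$, then $1-d(k,\e)\le4\delta/|\log\e|$.
\end{prop}

\begin{proof}
Let $H_m$ be a smallest subset of $[4N]$ meeting all $m$-APs in $[4N]$. The set $H_m^*=H_m+2N\Z$ has density at most $2h_m(4N)$ in $\Z$, and it meets every $m$-AP of integers of diameter at most $2N$. Define
\[
U=\R\setminus\bigcup_m\Big(H_m^*+\Big[-\frac{4m}k,\frac{4m}k\Big]\Big),
\]
so that $\dens U\ge1-\delta$.

Consider a $k$-AP $\{a+j\lambda\}$ with $1/k\le\lambda\le N/k$. By Dirichlet's theorem there are coprime integers $p,q$ with $1\le q\le k$ and $|q\lambda-p|<1/k$. Since $q\lambda\ge1/k$, we have $p\ge1$. By coprimality there are integers $0\le j_0<q$ and $z$ with $|a+j_0p/q-z|\le1/(2q)$. Let $m$ be the largest power of two not exceeding $k/q$. For $0\le i<m$, the index $j=j_0+iq$ is less than $k$, and
\[
|a+j\lambda-(z+ip)|\le\frac1{2q}+j\Big|\lambda-\frac pq\Big|\le\frac3{2q}\le\frac{3m}k.
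\]
The integers $z+ip$ form an $m$-AP of diameter at most $kp/q\le N+1$, so one of them lies in $H_m^*$. The corresponding point $a+j\lambda$ is at distance at least $m/k\ge1/k\ge\e\lambda$ from $U$. Lemma \ref{lem:scales} now gives
\[
1-d(k,\e)\le\frac{-\log(1-\delta)}{\log N}\le\frac{2\delta}{\log N}\le\frac{4\delta}{|\log\e|}.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:integers}}

\subsection{Polynomial sequences modulo one}

Fix integers $k\ge3$ and $1\le n<k$. Let $J=\{0,\dots,k-1\}$, let $\cP_n$ be the space of real polynomials of degree at most $n$, and write $\|P\|=\max_{j\in J}|P(j)|$. We call $P\in\cP_n$ \emph{$n$-regular} if $j\mapsto\lfloor P(j)\rfloor$ agrees on $J$ with a member of $\cP_n$. The next proposition is the heart of the argument.

\begin{prop}\label{prop:key}
Let $\gamma\in(0,1]$ and let $Q$ be an integer such that
\begin{equation}\label{eq:Q}
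8n\log_2k\le Q\le k\qquad\text{and}\qquad n\le Q^\gamma.
\end{equation}
Let $\cM$ be the set of powers of two $m$ with $1\le m\le k/Q$. There are Borel sets $W_m\subset\R$, $m\in\cM$, with a common period, such that
\begin{equation}\label{eq:dens}
\dens W_m\le Cn^6(\log k)^3\Big(\Big(\frac mk\Big)^{1-\gamma}+\frac Qk\,\mathbf 1_{\{m=1\}}\Big)
\end{equation}
and the following holds. If $P\in\cP_n$ is not $n$-regular, then $P(J')\subset W_m$ for some $m\in\cM$ and some $m$-AP $J'\subset J$.
\end{prop}

The proof uses three lemmas. Put
\[
V=k^{n^2},\qquad M=V^7,
\]
and call the $M$ sets $[i/M,(i+1)/M)+\Z$ \emph{cells}. The first lemma is the usual random construction of a net; compare \cite{HW}.

\begin{lemma}\label{lem:net}
For $0<u\le k$ there is a $1$-periodic closed set $S(u)$, of density at most $Cn^3(\log k)/u$, with the following property. If $P\in\cP_n$ and $P(J)$ meets at least $u$ cells, then $[P(j)-1/M,P(j)+1/M]\subset S(u)$ for some $j\in J$.
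\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of those members of $\cP_n$ whose coefficients lie in $M^{-2}\Z\cap[0,1)$ and whose values on $J$ meet at least $u/3$ cells. Then $\#\mathcal F\le M^{2n+2}$. Choose $T=\lceil3(2n+3)M(\log M)/u\rceil$ cells independently and uniformly at random. The values of a given member of $\mathcal F$ miss all of them with probability at most $e^{-uT/(3M)}\le M^{-2n-3}$. So we can fix the cells in such a way that every member of $\mathcal F$ maps some point of $J$ into one of them. Let $S(u)$ be the closed $2/M$-neighbourhood of their union. Its density is at most $5T/M\le Cn^3(\log k)/u$.

Given $P$ as in the statement, reduce its coefficients modulo $1$ and round them down to multiples of $M^{-2}$. On $J$, the resulting polynomial $\widetilde P$ differs from $P$ modulo $1$ by at most $k^n/M^2\le1/M$. Thus $P(j)$ and $\widetilde P(j)$ lie in equal or adjacent cells, and so $\widetilde P\in\mathcal F$. Any $j$ for which $\widetilde P(j)$ lies in a chosen cell has the required property.
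\end{proof}

We call $P\in\cP_n$ \emph{nearly rational} if
\begin{equation}\label{eq:nr}
P=P(0)+R+\eta,
\end{equation}
where $R,\eta\in\cP_n$, $R(0)=0$, $vR\in\Z[X]$ for some integer $1\le v\le V$, and $\|\eta\|\le V^{-4}$.

\begin{lemma}\label{lem:rational}
Let $P\in\cP_n$.
\begin{enumerate}
\item[\rm(i)] If $P(J)$ meets fewer than $k/n$ cells, then $P$ is nearly rational.
\item[\rm(ii)] If $P,2P,4P,\dots,2^aP$ are all nearly rational, then \eqref{eq:nr} holds with $\|\eta\|\le2^{-a}V^{-4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) There are $j_0<\dots<j_n$ in $J$ whose images lie in one cell. Write $P(j_i)=\theta+a_i+e_i$ with $a_i\in\Z$ and $0\le e_i<1/M$. Let $\Lambda_i(X)=\prod_{i'\ne i}(X-j_{i'})/(j_i-j_{i'})$ and $v=\prod_{i<i'}(j_{i'}-j_i)$. Then $v\le V$, $v\Lambda_i\in\Z[X]$ and $\|\Lambda_i\|\le k^n$. By Lagrange interpolation, \eqref{eq:nr} holds with
\[
R=\sum_ia_i(\Lambda_i-\Lambda_i(0)),\qquad \eta=\sum_ie_i(\Lambda_i-\Lambda_i(0)),
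\]
and $\|\eta\|\le2(n+1)k^n/M\le k^{n+2}/M\le V^{-4}$.

(ii) Write $2^iP=2^iP(0)+R_i+\eta_i$ as in \eqref{eq:nr}. Then
\[
2R_i-R_{i+1}=\eta_{i+1}-2\eta_i.
\]
At a point of $J$, the left side is a rational number with denominator at most $V^2$, and the right side has absolute value at most $3V^{-4}<V^{-2}$. So both vanish. Hence $\eta_a=2^a\eta_0$ on $J$.
\end{proof}

\begin{lemma}\label{lem:values}
Assume \eqref{eq:Q}. Let $f\in\Z[X]$ have degree at most $n$, and let $q>1$ be an integer. Suppose that for every prime $p\mid q$ we have $p>Q$ and the reduction of $f$ modulo $p$ is a nonconstant polynomial. Then $f(J)$ meets at least $\min(k,q)^{1-\gamma}/(2n)$ residue classes modulo $q$.
\end{lemma}

\begin{proof}
Put $y=\min(k,q)$, so that $y\ge Q$. Let $q'$ be the least divisor of $q$ with $q'\ge y$, and let $\omega$ be the number of distinct primes dividing $q'$. For any such prime $p$, minimality gives $Q^{\omega-1}\le q'/p<y$. Therefore
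\[
\omega\le2\log_2k\qquad\text{and}\qquad n^{\omega-1}\le y^\gamma.
\]
For each prime $p\mid q'$ the derivative $f'$ is nonzero modulo $p$, because $p>n$. So $p\mid f'(j)$ for at most $n(y/p+1)\le2ny/Q$ integers $0\le j<y$. Since $2n\omega y/Q\le y/2$, at least $y/2$ integers $0\le j<y$ satisfy $\gcd(f'(j),q')=1$. They are distinct modulo $q'$.

By Hensel's lemma and the Chinese remainder theorem, a congruence $f(j)\equiv b\pmod{q'}$ has at most $n^\omega$ solutions modulo $q'$ with $\gcd(f'(j),q')=1$. Thus $f(J)$ meets at least $y/(2n^\omega)\ge y^{1-\gamma}/(2n)$ classes modulo $q'$, and at least as many modulo $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put
\[
L=(Q!)^{\lceil\log_2V\rceil},\qquad a=\lceil\log_2(LM)\rceil\le Cn^2Q(\log k)^2,
\]
and
\[
Z=\{x:\dist(x,\Z)\le1/M\}\cup\bigcup_{i=0}^a\{x:2^ix/L\in S(k/n)\}.
\]
This set is $L$-periodic, and $\dens Z\le Cn^6(\log k)^3Q/k$ by Lemma \ref{lem:net}. For $m\in\cM$ let $u_m=(k/(2m))^{1-\gamma}/(2n)$, and define
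\[
W_1=S(u_1)\cup Z,\qquad W_m=S(u_m)\quad(m\ge2).
\]
These sets are $L$-periodic and satisfy \eqref{eq:dens}.

Suppose that $P\in\cP_n$ is not $n$-regular. If $P(J)$ meets $Z$, the conclusion holds with $m=1$, so assume that it does not. By Lemma \ref{lem:net}, for each $0\le i\le a$ the values of $2^iP/L$ on $J$ meet fewer than $k/n$ cells. By Lemma \ref{lem:rational}, $P/L$ has a decomposition \eqref{eq:nr} with $\|\eta\|\le1/(4LM)$. Let $q$ be the least positive integer for which $f=qLR$ has integer coefficients. Then
\begin{equation}\label{eq:structure}
\Big|P(j)-P(0)-\frac{f(j)}q\Big|\le\frac1{4M}\qquad(j\in J).
\end{equation}
The integer $q$ divides $v/\gcd(v,L)$, where $v\le V$ is as in \eqref{eq:nr}. A prime divides $v$ at most $\log_2V$ times, so every prime factor of $q$ exceeds $Q$. Since $f(0)=0$ and $q$ is minimal, $f$ is nonconstant modulo each of these primes.

If $q=1$, then \eqref{eq:structure} and $\dist(P(0),\Z)>1/M$ give $\lfloor P(j)\rfloor=\lfloor P(0)\rfloor+f(j)$ on $J$, so that $P$ is $n$-regular. Hence $q>1$, and so $q>Q$. Let $m$ be the largest power of two not exceeding $k/\min(k,q)$. Then $m\in\cM$ and $\min(k,q)>k/(2m)$. By Lemma \ref{lem:values}, $f(J)$ meets at least $u_m$ classes modulo $q$. If $f(j)\not\equiv f(j')\pmod q$, then \eqref{eq:structure} gives
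\[
\dist(P(j)-P(j'),\Z)\ge\frac1V-\frac1{2M}>\frac1M.
\]
So $P(J)$ meets at least $u_m$ cells, and Lemma \ref{lem:net} provides $j_0\in J$ with $[P(j_0)-1/M,P(j_0)+1/M]\subset S(u_m)$.

If $j\in J$ and $j\equiv j_0\pmod q$, then $\dist(P(j)-P(j_0),\Z)\le1/(2M)$ by \eqref{eq:structure}, and so $P(j)\in S(u_m)\subset W_m$. These indices form a progression with at least $\max(1,\lfloor k/q\rfloor)\ge m$ terms.
\end{proof}

\subsection{Digits and sums of squares}

We now set up Rankin's iteration, with no restriction on the digits. Let $s\ge0$ satisfy $2^{s+1}<k$, and let $A_0,\dots,A_s,B$ be positive integers such that
\begin{equation}\label{eq:AB}
B^2\ge16\max_iA_i\qquad\text{and}\qquad B^{A_0\cdots A_s}\ge N.
\end{equation}
Put $D_i=4A_i$ and $B_i=B^{A_{i+1}\cdots A_s}$, so that $B_s=B$. Fix real shifts $t_{i,\nu}$ for $0\le i\le s$ and $1\le\nu<D_i$. We define functions on $[N]$ recursively, starting from $z_0(x)=x$. Given $z_i$, let $w_{i,0}=z_i$, $w_{i,D_i}=0$, and
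\[
\varphi_{i,\nu}=z_iB_i^{-\nu}+t_{i,\nu},\qquad w_{i,\nu}=\lfloor\varphi_{i,\nu}\rfloor-\lfloor t_{i,\nu}\rfloor\qquad(1\le\nu<D_i).
\]
Then let
\[
y_{i,\nu}=w_{i,\nu}-B_iw_{i,\nu+1}\quad(0\le\nu<D_i),\qquad z_{i+1}=\sum_{\nu=0}^{D_i-1}y_{i,\nu}^2 .
\]

\begin{lemma}\label{lem:digits}
The function $z_{s+1}$ takes values in $\{0,1,\dots,B^4\}$. For every $k$-AP $x_j=a+j\lambda$ $(j\in J)$ in $[N]$, at least one of the following holds.
\begin{enumerate}
\item[\rm(i)] For some $i,\nu$, the sequence $\varphi_{i,\nu}(x_j)$ is given by a member of $\cP_{2^i}$ that is not $2^i$-regular.
\item[\rm(ii)] The sequence $z_{s+1}(x_j)$ is given by a nonconstant member of $\cP_{2^{s+1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the $z_i$ are integer valued, and $0\le z_0\le B_0^{D_0}$. If $0\le z_i\le B_i^{D_i}$, then $|w_{i,\nu}-z_iB_i^{-\nu}|\le1$ for $0\le\nu\le D_i$. Hence $|y_{i,\nu}|\le2B_i$ and
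\[
0\le z_{i+1}\le16A_iB_i^2\le B_i^4.
\]
As $B_i^4=B_{i+1}^{D_{i+1}}$ for $i<s$, the first claim follows by induction.

Suppose that (i) fails. We show by induction that $z_i(x_j)$ is given by a nonconstant member of $\cP_{2^i}$. This is clear for $i=0$. If it holds for some $i\le s$, then each $\varphi_{i,\nu}(x_j)$ is given by a member of $\cP_{2^i}$, which must be $2^i$-regular. So each $y_{i,\nu}(x_j)$ is given by a member of $\cP_{2^i}$. These polynomials are not all constant, since $z_i=\sum_\nu y_{i,\nu}B_i^\nu$ and $2^i<k$. The sum of their squares lies in $\cP_{2^{i+1}}$, and it is nonconstant because leading coefficients of squares are positive.
\end{proof}

We will choose the shifts independently, with $t_{i,\nu}$ uniform in $[0,L_i)$ for suitable periods $L_i$. Since $z_i$ depends only on the shifts $t_{i',\nu}$ with $i'<i$, for each fixed $x\in[N]$
\begin{equation}\label{eq:uniform}
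\text{the residues $\varphi_{i,\nu}(x)\bmod L_i$ are independent and uniform.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:integers}(a)}

We prove the following more precise form.

\begin{prop}\label{prop:hitting}
Let $K,N\ge3$ be integers. Put $s=\lceil\sqrt{\log_2\log_2N}\rceil$, $n=2^s$ and $\Omega=C_0n^8(\log K)^4$, where $C_0$ is a sufficiently large absolute constant. Then
\[
h_K(N)\le\frac2K\exp\big(3\sqrt{\log K\log\Omega}\big).
\]
\end{prop}

Since $\log\Omega\le C(\log\log K+\sqrt{\log\log N})$, this implies Theorem \ref{thm:integers}(a).

\begin{proof}
The bound is trivial if $\Omega>K$. Otherwise put
\[
\gamma=\sqrt{\log\Omega/\log K}\in(0,1],\qquad Q=\lceil\Omega^{1/\gamma}\rceil,
\]
so that $Q\ge Q^\gamma\ge\Omega$. We show by induction on $k$ that
\begin{equation}\label{eq:induction}
h_k(N)\le Qk^{-1+2\gamma}\qquad(1\le k\le K).
\end{equation}
The case $k=K$ gives the proposition, because both $\Omega^{1/\gamma}$ and $K^\gamma$ equal $\exp(\sqrt{\log K\log\Omega})$.

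For $k\le Q$ the right side of \eqref{eq:induction} is at least $1$. Let $Q<k\le K$. If $C_0$ is large, then \eqref{eq:Q} holds for each of the degrees $2^i$, $0\le i\le s$. Let $W_m^{(i)}$, $m\in\cM$, be the sets given by Proposition \ref{prop:key} in degree $2^i$, and let $L_i$ be their common period.

Apply the digit construction with $A_0=\dots=A_s=n$ and $B=4n$. Condition \eqref{eq:AB} holds, since $n^{s+1}\ge2^{s^2}\ge\log_2N$. There are at most $4n(s+1)\le4n^2$ pairs $(i,\nu)$. Moreover $k>\Omega\ge2n(B^4+1)$. In particular $2^{s+1}<k$, and alternative (ii) of Lemma \ref{lem:digits} is impossible, since a nonconstant member of $\cP_{2n}$ takes each value at most $2n$ times.

For $m\in\cM$, fix a smallest set $H_m\subset[N]$ meeting all $m$-APs in $[N]$. Define
\[
H=\bigcup_{i,\nu}\ \bigcup_{m\in\cM}\big\{x\in H_m:\varphi_{i,\nu}(x)\in W^{(i)}_m\big\}.
\]
Whatever the shifts, $H$ meets every $k$-AP in $[N]$. Indeed, by Lemma \ref{lem:digits} and Proposition \ref{prop:key}, there are $i,\nu,m$ such that the $k$-AP contains an $m$-AP which $\varphi_{i,\nu}$ maps into $W_m^{(i)}$. This $m$-AP has a point in $H_m$, and that point belongs to $H$.

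By \eqref{eq:uniform}, the expected value of $\#H/N$ is at most $\sum_{i,\nu,m}h_m(N)\dens W_m^{(i)}$. So \eqref{eq:dens} gives
\begin{equation}\label{eq:recursion}
h_k(N)\le Cn^8(\log k)^3\Big(\frac Qk+\sum_{m\in\cM}\Big(\frac mk\Big)^{1-\gamma}h_m(N)\Big),
\end{equation}
where $C$ does not depend on $C_0$. Every $m\in\cM$ satisfies $m\le k/Q<k$, so the induction hypothesis yields
\[
\Big(\frac mk\Big)^{1-\gamma}h_m(N)\le Qk^{-1+2\gamma}\Big(\frac mk\Big)^\gamma\le Qk^{-1+2\gamma}Q^{-\gamma}.
\]
The term $Q/k$ obeys the same bound, because $k>Q$. There are at most $C\log k$ terms in \eqref{eq:recursion}, and therefore
\[
h_k(N)\le\frac{Cn^8(\log k)^4}{Q^\gamma}\,Qk^{-1+2\gamma}\le\frac C{C_0}\,Qk^{-1+2\gamma}.
\]
Taking $C_0\ge C$ completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:integers}(b)}

Let $k$ be large and $s=\ell-2$, so that $2^{s+1}<k$. For $0\le i\le s$ put
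\[
b_i=\begin{cases}k^{-1/6}&\text{if }2^i\le k^{1/40},\\ 2^i&\text{otherwise.}\end{cases}
\]
We claim that there is a periodic Borel set $G_i$ of density at least $e^{-b_i}$ such that, with $n=2^i$, every $P\in\cP_n$ with $P(J)\subset G_i$ is $n$-regular.

If $n\le k^{1/40}$, apply Proposition \ref{prop:key} with $\gamma=1/2$ and $Q=\lceil k^{2/3}\rceil$, and let $G_i$ be the complement of $\bigcup_mW_m$. Summing \eqref{eq:dens} over $m$, we get
\[
1-\dens G_i\le Ck^{3/20}(\log k)^3k^{-1/3}\le b_i/2\le1-e^{-b_i}.
\]
If $n>k^{1/40}$, we make the classical choice $G_i=[0,2^{-n})+\Z$, as in \cite{OB}. Up to sign, the $(n+1)$-st differences of $\lfloor P(j)\rfloor$ equal those of the fractional parts of $P(j)$. They are therefore integers of absolute value less than $2^n\cdot2^{-n}=1$, and so they vanish. This proves the claim.

At least $\ell/40$ indices $i$ satisfy $2^i\le k^{1/40}$. Hence
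\[
\prod_{i=0}^sb_i\le k^{-\ell/240}\,2^{(\ell-1)(\ell-2)/2}\le k^{\ell(1/2-1/240)}.
\]
Put
\[
F=k^{1/2-1/240}(\log N)^{1/\ell},\qquad A_i=\lceil F/b_i\rceil,\qquad B=\lceil e^F\rceil.
\]
Since $F\ge k^{1/4}$, we have $16A_i\le32F^2\le B^2$. Also $A_0\cdots A_s\log B\ge F^\ell/\prod_ib_i\ge\log N$. So \eqref{eq:AB} holds.

Let $L_i$ be a period of $G_i$. By \eqref{eq:uniform}, for some choice of shifts the set
\[
X=\{x\in[N]:\varphi_{i,\nu}(x)\in G_i\text{ for all }i,\nu\}
\]
has size at least $N\exp(-4\sum_iA_ib_i)\ge N\exp(-4\ell F-4k)$. Alternative (i) of Lemma \ref{lem:digits} cannot hold for a $k$-AP in $X$. Since $2^{s+1}<k$, it follows that $z_{s+1}$ is nonconstant on each such progression. Thus the level sets of $z_{s+1}$ in $X$ contain no $k$-AP. There are at most $B^4+1\le e^{5F}$ of them, and so
\[
\log(N/r_k(N))\le(4\ell+5)F+4k.
\]
As $1/2-1/240<0.496$, this gives the stated bound for large $k$. \qed

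\subsection{Proof of Theorem \ref{thm:main}}

Write $\tau=|\log\e|$. For $k\ge k_0$ and $\e\le1/36$, Theorem \ref{thm:integers}(b) and \eqref{eq:old} give
\begin{equation}\label{eq:small-eps}
1-d(k,\e)\le\frac{k^{0.496}\tau^{1/\ell}+4k+\log12}{\tau-\log2}.
\end{equation}
This proves (b).

For (a) we may assume that $k$ is large, since for bounded $k$ the bound exceeds $1$ once $C$ is large enough. Put $x=\log k$ and $y=\log\tau$. We must show that
\begin{equation}\label{eq:goal}
k\tau\,(1-d(k,\e))\le\exp\big(Cx^{-1/4}(x+y)\big).
\end{equation}
Let $N$ and $\delta$ be as in Proposition \ref{prop:transfer}, and note that $\log\log(4N)\le2y$. Using Theorem \ref{thm:integers}(a) for $m\ge4$, and $h_m\le1$ for $m=1,2$, we obtain
\[
k\delta\le\exp\big(C(\sqrt{x\log x}+x^{1/2}y^{1/4})\big).
\]
Hence there is an absolute constant $c_1>0$ such that $\delta\le1/2$ whenever $y\le c_1x^2$ and $k$ is large. In that case the left side of \eqref{eq:goal} is at most $4k\delta$ by Proposition \ref{prop:transfer}. Now \eqref{eq:goal} follows from $\sqrt{x\log x}\le x^{3/4}$ and $x^{3/4}y^{1/4}\le x+y$.

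If instead $y>c_1x^2$, then $\e\le1/36$ because $k$ is large. By \eqref{eq:small-eps} and $\ell\ge x$, the left side of \eqref{eq:goal} is at most
\[
Ck^2\tau^{1/\ell}\le\exp(3x+y/x)\le\exp(Cy/x),
\]
and \eqref{eq:goal} holds again. \qed

\subsection{Lower bound on the Fourier dimension}

The Fourier dimension $\fdim E$ of a Borel set $E\subset\R$ is the supremum of those $\sigma\in[0,1]$ for which some probability measure $\mu$ with $\mu(E)=1$ satisfies $\widehat\mu(\xi)=O(|\xi|^{-\sigma/2})$. It never exceeds $\hdim E$. Let $d_F(k,\e)$ be the supremum of $\fdim E$ over Borel sets that $\e$-avoid $k$-APs, so that $d_F(k,\e)\le d(k,\e)$. It was asked in \cite{FShY} whether equality holds. We use the theorem of Ekstr\"om \cite[Theorem 1]{Eks} that for every Borel set $E\subset\R$ there is a $C^1$ diffeomorphism $\Phi$ of $\R$ with $\fdim\Phi(E)\ge\hdim E$.

\begin{prop}\label{prop:fourier}
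If $k\ge3$ and $0<\e<\e'<1/2$, then $d_F(k,\e)\ge d(k,\e')$. Consequently Theorem \ref{thm:main} holds with $d_F$ in place of $d$, and $d_F(k,\e)=d(k,\e)$ for all but countably many $\e\in(0,1/2)$.
\end{prop}

\begin{proof}
Let $0<\sigma<d(k,\e')$. Avoidance passes to closures, so there is a compact set $E$ that $\e'$-avoids $k$-APs and has $\hdim E>\sigma$. Take $\Phi$ as above, a probability measure $\mu$ on $\Phi(E)$ with $\widehat\mu(\xi)=O(|\xi|^{-\sigma/2})$, and a point $x_*$ in its support. Put $g=\Phi^{-1}/(\Phi^{-1})'(x_*)$. Then $g(\Phi(E))$ is similar to $E$, so it $\e'$-avoids $k$-APs. Choose a closed interval $I$ centred at $x_*$ on which $|g'-1|\le(\e'-\e)/k$.

Suppose that points $x_j\in\Phi(E)\cap I$ satisfy $|x_j-a-j\lambda|<\e\lambda$ for $0\le j<k$. Then $|x_j-x_0|\le k\lambda$, and the mean value theorem gives
\[
|g(x_j)-(a+g(x_0)-x_0)-j\lambda|<\e'\lambda\qquad(0\le j<k),
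\]
a contradiction. So $\Phi(E)\cap I$ $\e$-avoids $k$-APs. If $\psi\ge0$ is smooth, supported in $I$ and positive at $x_*$, then $\psi\mu$ is a nonzero measure on this set, and $\widehat{\psi\mu}=\widehat\psi*\widehat\mu$ is $O(|\xi|^{-\sigma/2})$. Hence $d_F(k,\e)\ge\sigma$, which proves the first claim.

For the remaining claims let $\e'\downarrow\e$. The bounds in Theorem \ref{thm:main}(a) and \eqref{eq:small-eps} are continuous in $\e$, and the monotone function $d(k,\cdot)$ has only countably many discontinuities.
\end{proof}

\section{Open questions}

When $k$ is very large in terms of $\e$, the bounds \eqref{eq:lower} and \eqref{eq:cantor} still differ by a factor of order $|\log\e|$. The error term in Theorem \ref{thm:main}(a) is too large to decide between them.

\begin{question}
Does $\limsup_{k\to\infty}k\,(1-d(k,\e))$ tend to $0$ as $\e\to0$?
\end{question}

The factor $k^{o(1)}$ in Theorem \ref{thm:integers}(a) comes mostly from the repeated use of \eqref{eq:recursion}, and we do not know how much of it is needed.

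\begin{question}
Is $h_k(2^k)\le(\log k)^C/k$ for some constant $C$ and all large $k$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Beh} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. 32 (1946), 331--332.

\bibitem{Eks} F. Ekstr\"om, \emph{Fourier dimension of random images}, Ark. Mat. 54 (2016); arXiv:1506.00961.

\bibitem{EHPS} C. Elsholtz, Z. Hunter, L. Proske and L. Sauermann, \emph{Improving Behrend's construction: sets without arithmetic progressions in integers and over finite fields}, arXiv:2406.12290.

\bibitem{ER} C. Elsholtz and A. Roth, \emph{A tower of reducible sets and new lower bounds for three-term progression-free sets in $\mathbb F_p^n$ and in the integers}, arXiv:2611.40206.

\bibitem{FH} J. Fox and Z. Hunter, \emph{Three-color van der Waerden numbers grow super-exponentially}, arXiv:2606.02541.

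\bibitem{FSaY} J. M. Fraser, K. Saito and H. Yu, \emph{Dimensions of sets which uniformly avoid arithmetic progressions}, Int. Math. Res. Not. (2019); arXiv:1705.03335.

\bibitem{FShY} J. M. Fraser, P. Shmerkin and A. Yavicoli, \emph{Improved bounds on the dimensions of sets that avoid approximate arithmetic progressions}, J. Fourier Anal. Appl. 27 (2021); arXiv:1910.10074.

\bibitem{Fur} H. Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems 28 (2008), 405--422.

\bibitem{GW} B. Green and J. Wolf, \emph{A note on Elkin's improvement of Behrend's construction}, in Additive Number Theory, Springer, 2010, 141--144.

\bibitem{HW} D. Haussler and E. Welzl, \emph{$\e$-nets and simplex range queries}, Discrete Comput. Geom. 2 (1987), 127--151.

\bibitem{KM} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, Proc. 64th IEEE FOCS (2023), 933--973.

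\bibitem{LSS} J. Leng, A. Sah and M. Sawhney, \emph{Improved bounds for Szemer\'edi's theorem}, arXiv:2402.17995.

\bibitem{OB} K. O'Bryant, \emph{Sets of integers that do not contain long arithmetic progressions}, Electron. J. Combin. 18 (2011); arXiv:0811.3057.

\bibitem{OAI1} OpenAI, \emph{Quasipolynomial bounds for arithmetic progressions}, preprint (2026), github.com/openai/math.

\bibitem{OAI2} OpenAI, \emph{Quantitative superexponential bounds for van der Waerden numbers}, preprint (2026), github.com/openai/math.

\bibitem{Rag} R. Raghavan, \emph{Improved bounds for 3-progressions}, arXiv:2603.27045.

\bibitem{Ran} R. A. Rankin, \emph{Sets of integers containing not more than a given number of terms in arithmetical progression}, Proc. Roy. Soc. Edinburgh Sect. A 65 (1960/61), 332--344.

\bibitem{Sai} K. Saito, \emph{New bounds for dimensions of a set uniformly avoiding multi-dimensional arithmetic progressions}, arXiv:1910.13071.

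\bibitem{Sz} E. Szemer\'edi, \emph{On sets of integers containing no $k$ elements in arithmetic progression}, Acta Arith. 27 (1975), 199--245.

\end{thebibliography}

\end{document}
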